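\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\T}{\mathrm T}
\newcommand{\U}{\mathrm U}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{A lower bound theorem for matroid base polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

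\begin{document}

\begin{abstract}
Ferroni conjectured that the minimal matroid has the smallest Ehrhart polynomial among connected matroids of a given rank and size. This is known to fail coefficientwise. We prove that it holds for $h^*$-vectors, and hence for the number of lattice points in every dilate. The minimal matroid is the unique minimizer of each of its nonzero $h^*$-coefficients past the constant term. Using the balancing of Bergman fans, we also show that the excess over this bound is monotone under connected minors.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set with $n$ elements, and write $\be_S\in\RR^E$ for the indicator vector of a subset $S\subseteq E$. The \emph{base polytope} of a matroid $\M$ on $E$ is
\[
P(\M)=\conv\{\be_B : B\text{ a basis of }\M\}.
\]
Its dimension is $n-c$, where $c$ is the number of connected components of $\M$. Throughout, ``connected matroid'' means a connected matroid with at least two elements. For real polynomials, $f\succeq g$ means that $f-g$ has nonnegative coefficients.

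\begin{defn}
The \emph{Ehrhart polynomial} $\ehr_Q(k)$ of a lattice polytope $Q$ counts the lattice points of $kQ$. If $\dim Q=d$, the \emph{$h^*$-polynomial} $h^*_Q(z)=\sum_i h_i^*(Q)z^i$ is determined by
\begin{equation}\label{eq:hstar}
\ehr_Q(k)=\sum_{i=0}^{d}h_i^*(Q)\binom{k+d-i}{d},
\quad\text{that is,}\quad
\sum_{k\ge0}\ehr_Q(k)z^k=\frac{h_Q^*(z)}{(1-z)^{d+1}}.
\end{equation}
When $Q=P(\M)$, we write $\ehr_\M$ and $h^*_\M$.
\end{defn}

\begin{defn}
For $1\le r<n$, the \emph{minimal matroid} $\T_{r,n}$ is the graphic matroid of a cycle of length $r+1$ in which one edge is replaced by $n-r$ parallel edges.
\end{defn}

Dinolt and Murty \cite{Din71,Mur71} showed that a connected matroid of rank $r$ on $n$ elements has at least $r(n-r)+1$ bases, with equality only for $\T_{r,n}$. Set $m=n-r$, and let $\Delta_a$ be the standard $a$-dimensional simplex. Then $P(\T_{r,n})$ is a lattice pyramid over $\Delta_{r-1}\times\Delta_{m-1}$, and its $h^*$-polynomial is \cite{Fer22a}
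\[
H_{r,m}(z)=\sum_{i\ge0}\binom{r-1}{i}\binom{m-1}{i}z^i.
\]

Ferroni \cite{Fer22a} conjectured that the Dinolt--Murty bound extends to the whole Ehrhart polynomial: for $\M$ connected of rank $r$ on $n$ elements,
\begin{equation}\label{eq:ferroni}
\ehr_{\T_{r,n}}\preceq\ehr_\M\preceq\ehr_{\U_{r,n}},
\end{equation}
where $\U_{r,n}$ is the uniform matroid. This holds in rank two \cite{FJS22}. In general the lower bound is false, since $\ehr_{\T_{r,n}}$ has positive coefficients \cite{Fer22a} and $\ehr_\M$ need not \cite{Fer22b}.

The counterexamples leave open whether $\T_{r,n}$ minimizes the \emph{values} $\ehr_\M(k)$ or, more strongly, the coefficients in the binomial basis of \eqref{eq:hstar}. For upper bounds, both statements follow from Stanley's monotonicity theorem \cite{Sta93}, because $P(\M)\subseteq P(\U_{r,n})$. That argument does not give the lower bound, because $P(\M)$ need not contain the base polytope of a minimal matroid of the same rank and size.

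To our knowledge, two cases were available for all connected matroids. The first is the coefficient $h_1^*$, which is the Dinolt--Murty bound. The second is the normalized volume $h^*_\M(1)$. It is the degree of the class in the Grassmannian that Fink and Speyer attach to $\M$ by equivariant localization \cite{FS12}. The Schubert coefficients of this class are nonnegative by a theorem of Larson and Stapledon \cite{LS26}, and the coefficient of the hook $(m,1^{r-1})$ is the beta invariant $\beta(\M)\geq1$ \cite[Theorem 5.1]{Spe09}. Hence $h^*_\M(1)\ge\binom{n-2}{r-1}=H_{r,m}(1)$. We prove the lower bound for every coefficient.

\begin{maintheorem}\label{thm:A}
Let $\M$ be a connected matroid of rank $r$ on $n$ elements. Then
\[
h_i^*(\M)\ \ge\ \binom{r-1}{i}\binom{n-r-1}{i}\qquad\text{for all }i\geq 0.
\]
If $\M\not\simeq\T_{r,n}$, then the inequality is strict for every $i$ with $0<i<\min(r,n-r)$.
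\end{maintheorem}

Thus both inequalities of \eqref{eq:ferroni} are true in the binomial basis. A connected matroid of rank or corank one is minimal, so \eqref{eq:hstar} gives the following.

\begin{cor}
For $\M$ as in Theorem~\ref{thm:A} and every integer $k\geq1$,
\[
\ehr_\M(k)\ \ge\ \ehr_{\T_{r,n}}(k)=\sum_{j=0}^{k}\binom{j+r-1}{j}\binom{j+n-r-1}{j},
\]
with equality if and only if $\M\simeq\T_{r,n}$.
\end{cor}

To prove Theorem~\ref{thm:A}, we pass to a facet of $P(\M)$ that is a product of two smaller base polytopes, and we bound the $h^*$-polynomial of such a product by an injection (Proposition~\ref{prop:product}). We then strengthen the bound. Define the \emph{excess} of a connected matroid $\M$ of rank $r$ and corank $m$ by
\[
\varepsilon_\M(z)=h^*_\M(z)-H_{r,m}(z).
\]

\begin{maintheorem}\label{thm:B}
If $\N$ is a connected minor of a connected matroid $\M$, then $\varepsilon_\M\succeq\varepsilon_\N$.
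\end{maintheorem}

Stanley's theorem gives $h^*_\M\succeq h^*_\N$. Theorem~\ref{thm:B} says that the difference is at least the difference for the corresponding minimal matroids. For its proof, we rebuild $P(\M)$ from the facet $P(\M\setminus f)$ one vertex at a time, and we use the Bergman fan of $\M\setminus f$ to find vertices that each make a large contribution.

\begin{question}
The Schubert variety whose dimension is indexed by the hook $(m,1^{r-1})$ is the cone over $\PP^{r-1}\times\PP^{m-1}$, and its homogeneous coordinate ring has $h$-polynomial $H_{r,m}$. Does $h^*_\M$ dominate the $h$-polynomial of every Schubert variety that appears in the Chow class of $\M$?
\end{question}

Section~\ref{sec:prelim} contains two lemmas on lattice polytopes. We prove Theorem~\ref{thm:A} in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:egs} gives examples.

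\section{$h^*$-polynomials of lattice polytopes}\label{sec:prelim}

We will use Stanley's theorem repeatedly, often without comment. The two polytopes in it may have different dimensions.

\begin{thm}\cite{Sta93}\label{thm:stanley}
If $Q\subseteq Q'$ are lattice polytopes, then $h^*_{Q'}\succeq h^*_Q\succeq0$.
\end{thm}

\subsection{Adding a vertex}

A point in the affine span of a polytope is \emph{beyond} a facet if it violates the inequality defining that facet. The next lemma is a quantitative form of Theorem~\ref{thm:stanley}. Its proof uses the half-open decompositions of K\"oppe and Verdoolaege \cite{KV08}; see also \cite[Chapter 5]{BS18}.

\begin{lem}\label{lem:place}
Let $G$ be a facet of a lattice polytope $Q$, and let $p$ be a lattice point beyond $G$. Then $Q'=\conv(Q\cup\{p\})$ satisfies
\[
h^*_{Q'}\succeq h^*_Q+z\,h^*_G.
\]
\end{lem}

\begin{proof}
Let $d=\dim Q$ and $\Pi=\conv(G\cup\{p\})$. Take a lattice triangulation of $Q$, and extend it to $Q'$ by coning from $p$ over the facets that $p$ is beyond. This restricts to a triangulation of $\Pi$.

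Choose a generic point $q$ in the relative interior of $Q$, close to a relative interior point of $G$. For a $d$-dimensional polytope $R\subseteq Q'$, let $R^q$ be $R$ with the facets that $q$ is beyond removed. Then $Q^q=Q$, $(Q')^q=Q'$, and $\Pi^q=\Pi\setminus G$.

For any lattice triangulation of $R$, the set $R^q$ is the disjoint union of the sets $\sigma^q$ over the $d$-simplices $\sigma$. The Ehrhart series of each $\sigma^q$ has the form $h_\sigma(z)/(1-z)^{d+1}$ with $h_\sigma\succeq0$. Applying this to $Q'$, $Q$ and $\Pi$ gives
\[
h^*_{Q'}-h^*_Q=\sum_{\sigma\not\subseteq Q}h_\sigma\ \succeq\ \sum_{\sigma\subseteq\Pi}h_\sigma=h^*_\Pi-(1-z)h^*_G.
\]
The lemma follows because $h^*_\Pi\succeq h^*_G$.
\end{proof}

\subsection{Products}

The following formula is classical.

\begin{lem}\label{lem:segre}
For lattice polytopes $Q_1,Q_2$ of dimensions $d_1,d_2$, we have
\[
h^*_\ell(Q_1\times Q_2)=\sum_{i=0}^{d_1}\sum_{j=0}^{d_2}h^*_i(Q_1)\,h^*_j(Q_2)\binom{d_1-i+j}{\ell-i}\binom{d_2-j+i}{\ell-j}.
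\]
\end{lem}

\begin{proof}
We have $\ehr_{Q_1\times Q_2}=\ehr_{Q_1}\ehr_{Q_2}$. Expand both factors by \eqref{eq:hstar} and apply
\[
\binom{k+d_1-i}{d_1}\binom{k+d_2-j}{d_2}=\sum_\ell\binom{d_1-i+j}{\ell-i}\binom{d_2-j+i}{\ell-j}\binom{k+d_1+d_2-\ell}{d_1+d_2},
\]
which is \cite[(5.28)]{GKP94} after reindexing the sum.
\end{proof}

In particular, the $h^*$-polynomial of $\Delta_{r-1}\times\Delta_{m-1}$ is $H_{r,m}$. Note also that the coefficients of $H_{r,m}$ are weakly increasing in $r$ and in $m$.

\section{The lower bound}\label{sec:A}

The main step is an inequality for products.

\begin{prop}\label{prop:product}
For $\nu=1,2$, let $r_\nu,m_\nu\ge1$, and let $Q_\nu$ be a lattice polytope of dimension $d_\nu=r_\nu+m_\nu-1$ with $h^*_{Q_\nu}\succeq H_{r_\nu,m_\nu}$. Set $r=r_1+r_2$ and $m=m_1+m_2$. Then
\[
h^*_{Q_1\times Q_2}\succeq H_{r,m}.
\]
Unless $r_1=m_2=1$ or $r_2=m_1=1$, the inequality is strict in every degree $\ell$ with $0<\ell<\min(r,m)$.
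\end{prop}

\begin{proof}
Let $x_i$ and $y_j$ be the coefficients of $H_{r_1,m_1}$ and $H_{r_2,m_2}$. By Lemma~\ref{lem:segre}, the coefficient $h^*_\ell(Q_1\times Q_2)$ is at least
\begin{equation}\label{eq:upper}
\sum_{i,j}x_iy_j\binom{d_1-i+j}{\ell-i}\binom{d_2-j+i}{\ell-j}.
\end{equation}
Here and below, sums are over those $i,j$ with $x_iy_j\neq0$.

Take disjoint sets $A_\nu$ and $B_\nu$ of sizes $r_\nu-1$ and $m_\nu-1$, each linearly ordered, and two further symbols $a,b$. The coefficient of $z^\ell$ in $H_{r,m}$ counts the pairs
\[
I\subseteq A_1\sqcup A_2\sqcup\{a\},\qquad J\subseteq B_1\sqcup B_2\sqcup\{b\},\qquad |I|=|J|=\ell.
\]
Such a pair is determined by the four sets $I_\nu=I\cap A_\nu$ and $J_\nu=J\cap B_\nu$. Put
\[
i=\min(|I_1|,|J_1|),\qquad j=\min(|I_2|,|J_2|),\qquad t=\ell-i-j\ge0.
\]
The numbers $|I_1|+|I_2|-i-j$ and $|J_1|+|J_2|-i-j$ both lie in $\{t-1,t\}$. So the differences $|I_1|-|J_1|$ and $|I_2|-|J_2|$ are not both positive and not both negative. It follows that the two numbers are the absolute values of these differences, in some order. Thus both absolute values lie in $\{t-1,t\}$.

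Encode $(I_1,J_1)$ by the $i$ smallest elements of $I_1$, the $i$ smallest elements of $J_1$, and the set of remaining elements of $I_1\sqcup J_1$. The last set has size $t-1$ or $t$, and it is chosen among $d_1-1-2i$ elements. By Pascal's identity, there are at most $x_i\binom{d_1-2i}{t}$ possibilities for $(I_1,J_1)$. Treating $(I_2,J_2)$ in the same way, we find that the coefficient of $z^\ell$ in $H_{r,m}$ is at most
\begin{equation}\label{eq:lower}
\sum_{i+j\le\ell}x_iy_j\binom{d_1-2i}{t}\binom{d_2-2j}{t},\qquad t=\ell-i-j.
\end{equation}
Each term of \eqref{eq:lower} is at most the corresponding term of \eqref{eq:upper}, because
\begin{equation}\label{eq:compare}
\binom{d_1-2i}{t}\le\binom{d_1-i}{t}\le\binom{d_1-i+j}{t+j}=\binom{d_1-i+j}{\ell-i},
\end{equation}
and similarly for the second factor. This proves the inequality.

Now suppose that neither exceptional case holds. For $\ell=1$, the sum \eqref{eq:upper} equals $(r_1m_1+1)(r_2m_2+1)-(r+m-1)$. It exceeds $(r-1)(m-1)$ by
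\[
(r_1m_2-1)(r_2m_1-1)>0.
\]
For $2\le\ell<\min(r,m)$, we have $r,m\ge3$. Outside the exceptional cases, this forces $r_\nu,m_\nu\ge2$ for some $\nu$, say $\nu=1$. Choose a pair $(I,J)$ such that $I$ contains $a$ and an element of $A_1$, and $J$ contains an element of $B_1$. For this pair, $i\ge1$ and $t\ge1$, and the corresponding term of \eqref{eq:lower} is positive. The first inequality in \eqref{eq:compare} is then strict.
\end{proof}

We recall the facets of base polytopes; see \cite[Section 2]{FS05}. Let $\M$ have rank $r$. Inside the hyperplane $\sum_{f\in E}x_f=r$, the polytope $P(\M)$ is defined by the inequalities $\sum_{f\in F}x_f\le\rk_\M(F)$ for $F\subseteq E$. The face on which equality holds is $P(\M|F)\times P(\M/F)$. If $\M$ is connected and this face is a facet, then $\M|F$ and $\M/F$ each have one component, by the dimension formula.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
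We induct on $n$, and we set $m=n-r$. We may assume that $\M\not\simeq\T_{r,n}$, so $r,m\ge2$.

First suppose that $P(\M)$ contains a lattice polytope $G$ that is unimodularly equivalent to $\Delta_{r-1}\times\Delta_{m-1}$. Then $\dim G=n-2$. Choose a vertex $p$ of $P(\M)$ outside the affine span of $G$, and let $Q=\conv(G\cup\{p\})$. The polytope $Q$ has $rm+1$ vertices, so $Q\ne P(\M)$ by the theorem of Dinolt and Murty. Hence some vertex of $P(\M)$ is beyond some facet $G'$ of $Q$. Every facet of $Q$ contains a facet of $G$, and a facet of $G$ has $h^*$-polynomial $H_{r-1,m}$ or $H_{r,m-1}$. Lemma~\ref{lem:place} therefore gives
\[
h^*_\M\succeq h^*_Q+z\,h^*_{G'}\succeq H_{r,m}+z\,H_{r-1,m-1}.
\]
The last summand has a positive coefficient in every degree $i$ with $0<i<\min(r,m)$, so the theorem holds for $\M$. This covers the case $\M=\U_{r,n}$, since $P(\U_{r,n})\supseteq P(\T_{r,n})$.

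Now suppose that $\M$ is not uniform. The sets $F$ of size $1$ or $n-1$ give only the inequalities $0\le x_f\le1$, which define $P(\U_{r,n})$. So $P(\M)$ has a facet
\[
G=P(\M|F)\times P(\M/F)\qquad\text{with }2\le|F|\le n-2.
\]
The matroids $\M|F$ and $\M/F$ are connected. Their ranks $r_1,r_2$ and coranks $m_1,m_2$ are positive and sum to $r$ and $m$, respectively. By induction, their base polytopes satisfy the hypotheses of Proposition~\ref{prop:product}. As $h^*_\M\succeq h^*_G$, the theorem follows unless $r_1=m_2=1$ or $r_2=m_1=1$. In those cases, $\M|F$ and $\M/F$ are $\U_{1,m}$ and $\U_{r-1,r}$ in some order. Then $G$ is unimodularly equivalent to $\Delta_{r-1}\times\Delta_{m-1}$, and the previous paragraph applies.
\end{proof}

We will need a version for disconnected matroids.

\begin{cor}\label{cor:disconnected}
If $\N$ is a loopless matroid of rank $r$ and corank $m\ge1$ with $c$ components, then $h^*_\N\succeq H_{r-c+1,m}$.
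\end{cor}

\begin{proof}
We induct on $c$. The case $c=1$ is Theorem~\ref{thm:A}. Deleting a coloop changes none of $h^*_\N$, $r-c$ and $m$, so we may assume that $\N$ has no coloops.

Write $\N=\N_1\oplus\N_2$ nontrivially, where $\N_\nu$ has rank $r_\nu$, corank $m_\nu\ge1$ and $c_\nu$ components. Put $\rho_\nu=r_\nu-c_\nu+1\ge1$. Then $\dim P(\N_\nu)=\rho_\nu+m_\nu-1$, and $h^*_{\N_\nu}\succeq H_{\rho_\nu,m_\nu}$ by induction. Proposition~\ref{prop:product} gives $h^*_\N\succeq H_{\rho_1+\rho_2,m}\succeq H_{r-c+1,m}$.
\end{proof}

\section{The deletion inequality}\label{sec:B}

In this section, we prove Theorem~\ref{thm:B}. We first establish a property of Bergman fans, and we then use it to choose the vertices to which we apply Lemma~\ref{lem:place}.

\subsection{Bergman fans}

Let $\N$ be a loopless matroid of rank $r$ on a set $E'$. Its \emph{Bergman fan} $\Sigma_\N$ in $\RR^{E'}/\RR\be_{E'}$ has a cone spanned by $\be_{F_1},\dots,\be_{F_k}$ for each chain $F_1\subsetneq\dots\subsetneq F_k$ of nonempty proper flats. A basis $B$ is \emph{$v$-maximal} if it maximizes $\langle v,\be_B\rangle$ among bases. We use the following standard facts.
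\begin{itemize}
\item A vector $v$ lies in the support of $\Sigma_\N$ if and only if every element of $E'$ is in a $v$-maximal basis of $\N$ \cite{AK06}.
\item The fan $\Sigma_\N$ is pure of dimension $r-1$, and it is balanced when all weights are $1$ \cite[Chapter 4]{MS15}.
\item The pushforward of a balanced fan along an integral linear map is balanced \cite[Proposition 2.25]{GKM09}. The pushforward is supported on the images of the maximal cones on which the map is injective. If the original weights are positive, then so are its weights on these images.
\end{itemize}

\begin{lem}\label{lem:bergman}
Let $\M$ be a connected matroid of rank $r\geq2$ on $E$, let $f\in E$, and let $B_1,\dots,B_{r-1}$ be bases of $\M/f$, not necessarily distinct. Then there is a vector $v$ in the support of $\Sigma_{\M\setminus f}$ such that no $B_i$ is a $v$-maximal basis of $\M/f$.
\end{lem}

\begin{proof}
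Let $E'=E\setminus f$, and let $E_1,\dots,E_c$ be the components of $\M/f$. We have $f\in\cl_\M(E_s)$ for every $s$. Indeed, otherwise
\[
\rk_\M(E_s)+\rk_\M(E\setminus E_s)=\rk_{\M/f}(E_s)+\rk_{\M/f}(E'\setminus E_s)+1=r,
\]
which contradicts the connectivity of $\M$.

Choose a basis $\{f_1,\dots,f_{r-1},f\}$ of $\M$, and set $F_j=\cl_\M(\{f_1,\dots,f_j\})$ for $1\le j\le r-1$. These flats avoid $f$, so they define a maximal cone $\sigma$ of $\Sigma_{\M\setminus f}$. Since $f\notin F_{r-1}$, the set $E'\setminus F_{r-1}$ meets every $E_s$. A vector in the span of $\sigma$ is constant on $E'\setminus F_{r-1}$. If it is also constant on each $E_s$, then it is zero in $\RR^{E'}/\RR\be_{E'}$.

Let $D$ be the linear space parallel to $P(\M/f)$. Its annihilator consists of the vectors that are constant on each $E_s$. By the previous paragraph, $D$ surjects onto the dual of $\operatorname{span}(\sigma)$. Hence, for generic rational points $q_1,\dots,q_{r-1}\in P(\M/f)$, the linear map
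\[
\pi\colon\RR^{E'}/\RR\be_{E'}\to\RR^{r-1},\qquad \pi(v)=\big(\langle v,\be_{B_i}-q_i\rangle\big)_{1\le i\le r-1}
\]
is injective on $\operatorname{span}(\sigma)$. After scaling, we may assume that $\pi$ is integral.

The pushforward of $\Sigma_{\M\setminus f}$ along $\pi$ is a balanced fan of dimension $r-1$ in $\RR^{r-1}$, with positive weight on $\pi(\sigma)$. For a full-dimensional fan, balancing says that the weights on the two sides of each wall agree. So $\pi$ maps the support of $\Sigma_{\M\setminus f}$ onto $\RR^{r-1}$. Choose $v$ in the support such that every coordinate of $\pi(v)$ is negative. Then $\langle v,\be_{B_i}\rangle<\langle v,q_i\rangle$, so $B_i$ is not $v$-maximal.
\end{proof}

\subsection{Rebuilding the polytope}

\begin{prop}\label{prop:deletion}
Let $\M$ be a connected matroid of rank $r$ and corank $m$, and suppose that $\M\setminus f$ is connected. Then
\[
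h^*_\M\ \succeq\ h^*_{\M\setminus f}+z\sum_{j=1}^{r-1}H_{j,m-1}.
\]
\end{prop}

\begin{proof}
The hypotheses give $m\ge2$. Let $n=r+m$, and identify $A=P(\M\setminus f)$ with the facet $\{x_f=0\}$ of $P(\M)$. For a nonempty set $S$ of bases of $\M/f$, let
\[
Q_S=\conv\big(A\cup\{\be_{B\cup f}:B\in S\}\big)\subseteq P(\M).
\]
This polytope has dimension $n-1$. We claim that if $|S|=j$ with $1\le j\le r-1$, then there is a basis $B'\notin S$ of $\M/f$ such that
\begin{equation}\label{eq:step}
h^*_{Q_{S\cup\{B'\}}}\succeq h^*_{Q_S}+z\,H_{r-j,m-1}.
\end{equation}
Starting from any one-element set $S$, for which $h^*_{Q_S}\succeq h^*_A$, and applying the claim for $j=1,\dots,r-1$ proves the proposition.

By Lemma~\ref{lem:bergman}, there is a vector $v\in\RR^{E\setminus f}$ whose class is in the support of $\Sigma_{\M\setminus f}$ and for which no member of $S$ is $v$-maximal. Let $B'$ be a $v$-maximal basis of $\M/f$. Extend $v$ to $\widetilde v\in\RR^E$ by setting
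\[
\widetilde v_f=\max_{x\in A}\langle v,x\rangle-\max_{B\in S}\langle v,\be_B\rangle.
\]
The maximum of $\widetilde v$ on $Q_S$ is $\max_{x\in A}\langle v,x\rangle$. It is attained on a face $\Phi$ that contains the face $A^v$ of $A$ maximizing $v$. The value of $\widetilde v$ at $p=\be_{B'\cup f}$ is strictly larger. Thus $p$ is not in the tangent cone of $Q_S$ along $\Phi$, so $p$ is beyond some facet $G$ of $Q_S$ that contains $\Phi$.

The face $G\cap A$ of $A$ is the base polytope of a matroid $\N$ of rank $r$ and corank $m-1$ on $E\setminus f$. It contains $A^v$, so $\N$ is loopless by the choice of $v$. At most $j$ vertices of $G$ lie outside $A$, so $\dim P(\N)\ge n-2-j$. Therefore $\N$ has at most $j+1$ components, and Corollary~\ref{cor:disconnected} gives
\[
h^*_G\succeq h^*_\N\succeq H_{r-j,m-1}.
\]
Now \eqref{eq:step} follows from Lemma~\ref{lem:place}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
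For $m\geq2$ and $i\ge1$, we have
\[
\binom{r-1}{i}\binom{m-1}{i}-\binom{r-1}{i}\binom{m-2}{i}=\sum_{j=1}^{r-1}\binom{j-1}{i-1}\binom{m-2}{i-1}.
\]
That is, $H_{r,m}-H_{r,m-1}=z\sum_{j=1}^{r-1}H_{j,m-1}$. So Proposition~\ref{prop:deletion} states that $\varepsilon_\M\succeq\varepsilon_{\M\setminus f}$ whenever $\M\setminus f$ is connected.

The base polytope of the dual matroid is $\be_E-P(\M)$, and $H_{r,m}=H_{m,r}$. Hence the excess is invariant under duality, and $\varepsilon_\M\succeq\varepsilon_{\M/f}$ whenever $\M/f$ is connected.

By a theorem of Brylawski and Seymour \cite[Section 4.3]{Oxl11}, for any element $f$ of $\M$ that is not in $\N$, at least one of $\M\setminus f$ and $\M/f$ is connected and has $\N$ as a minor. The result follows by induction on the number of such elements.
\end{proof}

\section{Examples}\label{sec:egs}

Theorem~\ref{thm:B} turns the $h^*$-polynomial of a single connected matroid into a lower bound for all connected matroids that contain it as a minor.

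\begin{eg}
The octahedron $P(\U_{2,4})$ has $h^*$-polynomial $1+2z+z^2$, and $H_{2,2}=1+z$. Every nonbinary matroid has a $\U_{2,4}$-minor. So every connected nonbinary matroid of rank $r$ and corank $m$ satisfies
\[
h^*_\M\succeq H_{r,m}+z+z^2.
\]
\end{eg}

\begin{eg}
The graphic matroid of $K_4$ has $h^*$-vector $(1,10,20,10,1)$ \cite{DHK09}, and $H_{3,3}=1+4z+z^2$. Every $3$-connected graph has a $K_4$-minor. So the matroid $\M$ of a $3$-connected simple graph with $r+1$ vertices and $r+m$ edges satisfies
\[
h^*_\M\succeq H_{r,m}+6z+19z^2+10z^3+z^4.
\]
\end{eg}

The correction term in the last example does not grow with the graph. This suggests the following problem.

\begin{question}
What is the minimum of $h_i^*(\M)$ over $3$-connected matroids of a given rank and size? In rank $r\geq3$ on $2r$ elements, is it attained by the wheel?
\end{question}

\end{document}
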